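\documentclass[reqno,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SD}{\mathcal S_D}
\newcommand{\PST}{\mathbb P\mathcal{ST}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\PC}{\operatorname{PC}}

\begin{document}

\title[The metric boundary of the shift locus]{The metric boundary and large-scale geometry of the polynomial shift locus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
He and Nie defined an entropy metric $\rho_D$ on the shift locus $\SD$ of degree $D$ polynomials and identified one part of its metric boundary with the DeMarco--Pilgrim space $\PST_D^*$. We determine the entire boundary, with its topology, for every $D\geq3$. It consists of $\PST_D^*$, a family of Cantor sets, and, when $D\geq4$, a simplex of dimension $D-3$ with two vertices removed. We also compute $\rho_D$ up to a bounded additive error: the shift locus is roughly isometric to a tree with uncountably many ends when $D=3$, and to the real line when $D\geq4$. Both results rest on a connectedness theorem for the preimages of convex sets under the critical heights map.
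\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\SD$ be the \emph{shift locus} in the moduli space of complex polynomials of degree $D$, that is, the set of classes whose critical orbits all tend to infinity. Much of what is known about its topology is organized by the escape rates of the critical points; see \cite{BDK,BH1,BH2,Cal,DP1,DP2,Kiwi}.

He and Nie \cite{HN} used these rates, together with the twist deformations of the basin of infinity, to transport the entropy metric of a rose graph to a path metric $\rho_D$ on $\SD$. Let $\hat{\mathcal S}_D$ be the completion and $\partial\SD:=\hat{\mathcal S}_D\setminus\SD$ its boundary. Their main theorem \cite[Theorem 1.2]{HN} states that $\partial\SD$ is empty exactly when $D=2$, and that for $D\geq3$ a certain subset $\mathcal C_D^{\infty,+}\subset\partial\SD$ is homeomorphic to the simplicial complex $\PST_D^*$ of DeMarco--Pilgrim \cite{DP1}. This subset, the \emph{positive-height part}, comes from the sequences whose critical escape rates all tend to infinity at comparable speeds.

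The purpose of this paper is to remove that restriction. We describe all Cauchy sequences, identify the whole of $\partial\SD$, and determine $\rho_D$ up to an additive constant. Throughout, $D\geq3$ and $n:=D-1$.

\subsection*{The metric boundary}

Let $\mathcal P^\times\cong\mathbb C^n$ be the space of monic centered polynomials of degree $D$ with marked critical points $c_1,\dots,c_n$. Write $G_f$ for the Green function of $f$, and set
\[
g=(g_1,\dots,g_n)\colon\mathcal P^\times\to[0,\infty)^n,\qquad g_i(f):=G_f(c_i).
\]
The marked shift locus is $X:=g^{-1}(\R_{>0}^n)$. We have $\SD=X/\Gamma$, where the finite group $\Gamma$ is generated by relabelling and by conjugation with $n$-th roots of unity. The \emph{critical heights} $h_1\geq\dots\geq h_n$ are the $g_i$ in decreasing order. The metric treats
\[
h_0:=h_1^2
\]
as one more height, and it is governed by the map
\[
\mu\colon\SD\to\Delta:=\{[y_0:\dots:y_n]: y_0\geq0,\ 0\leq y_1\leq\dots\leq y_n\},
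\qquad
\mu:=[h_0^{-1}:h_1^{-1}:\dots:h_n^{-1}].
\]
The image of $\mu$ is $\{y_0y_1\neq0\}$. Two vertices and one face of the simplex $\Delta$ play a special role:
\[
\omega_-:=[1:0:\dots:0],\qquad \omega_+:=[0:\dots:0:1],\qquad \Sigma:=\{y\in\Delta:y_1=y_2=0\}.
\]

To build a model of the boundary, let $\Delta^\times\supset\Delta$ be the simplex of all $[y_0:\dots:y_n]$ with $y_j\geq0$, so that $\Delta\cong\Delta^\times/\Gamma$. Define $\mu^\times:=[h_0^{-1}:g_1^{-1}:\dots:g_n^{-1}]$ on $X$. Let $\mathcal T^\times$ be obtained from the compact set $\{h_1=1\}\subset\mathcal P^\times$ by collapsing every component of every fiber of $g$ to a point. This is a marked version of the DeMarco--Pilgrim quotient, and $\PST_D^*$ is the part of $\mathcal T^\times/\Gamma$ where all heights are positive. Stretching a polynomial until $h_1=1$ defines $\pi^\times\colon X\to\mathcal T^\times$.

Let $\mathcal K_D$ be obtained from $(\Delta^\times\times\mathcal T^\times)/\Gamma$ by collapsing the fiber over each $y\in\Sigma$ to a point. It is compact and metrizable, and $(\mu^\times,\pi^\times)$ induces a continuous map
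\[
\iota\colon\SD\to\mathcal K_D.
\]
Finally, let $\mathcal Z_D\subset\mathcal K_D$ be the set of classes of pairs $(y,\xi)$ such that $y\in\Delta\setminus\{\omega_\pm\}$, $y_0y_1=0$, and, if $y_2>0$, the point $\xi$ is a component of $g^{-1}(1,y_1/y_2,\dots,y_1/y_n)$.

\begin{theorem}
\label{thm:main}
Let $D\geq3$. The completion $\hat{\mathcal S}_D$ is a proper geodesic space. The map $\iota$ extends continuously to it and restricts to a homeomorphism
\[
\partial\SD\cong\mathcal Z_D.
\]
The boundary is the disjoint union of the following three strata.
\begin{enumerate}
\item Over $\{y_0=0<y_1\}$ lies the positive-height part $\mathcal C_D^{\infty,+}\cong\PST_D^*$.
\item Over $\{y_1=0<y_2\}$ lies a copy of $(\sigma\times\mathcal E_D)/\Gamma_1$. Here
\[
\sigma:=\{y\in\Delta^\times: y_1=0,\ y_2,\dots,y_n>0\}\setminus\{\omega_+\},
\]
the group $\Gamma_1\subset\Gamma$ is the stabilizer of the label $1$, and $\mathcal E_D$ is the space of components of $g^{-1}(1,0,\dots,0)$. The space $\mathcal E_D$ is a Cantor set.
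\item Over each point of $\Sigma\setminus\{\omega_\pm\}$ lies exactly one boundary point.
\end{enumerate}
\end{theorem}

Item (1) is the theorem of He and Nie, and we use their work for that stratum. The other strata are of a different nature. If exactly one critical point escapes much faster than the rest, the boundary retains a Cantor set of combinatorial data. If two or more do, it retains no combinatorial data at all.

\begin{corollary}
\label{cor:topology}
The positive-height part is not dense in $\partial\SD$ for any $D\geq3$. The boundary $\partial\mathcal S_3$ is the topological sum of $\PST_3^*$ and the product of $\R$ with a Cantor set. For $D\geq4$, the boundary $\partial\SD$ is connected.
\end{corollary}

\subsection*{Large-scale geometry}

Let $R(f)\geq1$ be the ratio of the second smallest to the smallest of $h_0(f),\dots,h_n(f)$. Define a continuous surjection $\beta\colon\SD\to\R$ by
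\[
\beta(f):=
\begin{cases}
2\sqrt{\log R(f)},& h_n(f)\leq h_0(f),\\
-2\sqrt{\log R(f)},& h_0(f)\leq h_n(f).
\end{cases}
\]

\begin{theorem}
\label{thm:coarse}
For every $D\geq3$ and every fixed $f_0\in\SD$, we have $\rho_D(f_0,f)=2\sqrt{\log R(f)}+O(1)$ uniformly in $f\in\SD$. Moreover:
\begin{enumerate}
\item If $D\geq4$, then $\rho_D(f,f')=|\beta(f)-\beta(f')|+O(1)$ uniformly in $f,f'\in\SD$.
\item If $D=3$, there is a surjection from $\mathcal S_3$ onto a locally finite simplicial tree which preserves distances up to an additive constant. The space of ends of this tree is the union of a Cantor set and one isolated point.
\end{enumerate}
\end{theorem}

In particular, $(\SD,\rho_D)$ is Gromov hyperbolic. For sequences with $h_1\to\infty$, He and Nie proved that $\rho_D(f_0,f)\to\infty$ exactly when $h_n/h_{n-1}\to0$ \cite[Theorem 1.4]{HN}. Theorem \ref{thm:coarse} gives the rate and needs no hypothesis on $h_1$.

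\subsection*{Connectedness of height regions}

The dynamical input to both theorems does not involve the metric. A \emph{wall} is a hyperplane
\[
\Pi_{ija}:=\{u\in\R_{>0}^n:u_i=D^au_j\},\qquad i\neq j,\quad a\in\Z_{\geq0}.
\]
We call $U\subset\R^n_{>0}$ \emph{$l$-invariant} if $U+s\mathbf e_l\subset U$ for all $s\geq0$, where $\mathbf e_l$ is the $l$-th basis vector.

\begin{theorem}
\label{thm:connected}
Let $U\subset U'\subset\R_{>0}^n$ be non-empty convex sets, with $U'$ open. Suppose that, for each wall $\Pi_{ija}$ that meets $U'$ but not $U$, the set $U$ is $l$-invariant for some $l\notin\{i,j\}$. Then every component of $g^{-1}(U')$ meets $g^{-1}(U)$ in a non-empty connected set.

In particular, $g^{-1}(U)$ is connected if $U$ is convex and $l$-invariant for two values of $l$. Hence $\{f\in\SD:h_{k+1}(f)<\eps h_k(f)\}$ is connected whenever $2\leq k\leq D-2$ and $0<\eps\leq1$.
\end{theorem}

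The critical B\"ottcher coordinates present $X$ as a branched covering, and a wall matters only because sheets are joined over it, along a relation $f^a(c_j)=c_i$. If a third critical point $c_l$ is raised high enough, then for typical external angles $f(c_i)$ lies in a puzzle piece containing no other postcritical point. A surgery on this piece joins the same sheets without going to the wall.

To pass from connectedness to small diameter, we use a counting argument. The number of components of a generic height fiber is at most polynomial in $h_1/h_n$, whereas the cost of moving the large heights decays exponentially. The relevant regions can therefore be covered by open sets whose diameters have a small sum.

\subsection*{Related work}

The entropy metric of a rose, including its completion and the fact that shrinking a petal takes infinite length, was analyzed by Aougab--Clay--Rieck \cite{ACR}. Section \ref{sec:entropy} gives quantitative forms of some of their results. In degree three, the locus with one escaping critical point was described by Branner--Hubbard \cite{BH2}. The appearance of such parameters as ends of a tree is found in DeMarco--McMullen \cite{DM} and DeMarco--Schiff \cite{DS}.

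Our surgeries are variants of the gluing of local models in DeMarco--Pilgrim \cite{DP2}, and Lemma \ref{lem:pieces} is a marked analogue of a connectedness result proved there. The idea of changing an itinerary by moving a critical value around a loop appears in Blanchard--Devaney--Keen \cite{BDK} and in Arfeux--Kiwi \cite{AK}. The mass computation in Lemma \ref{lem:count} follows the approach of Dujardin--Favre \cite{DF}.

\subsection*{Organization of the paper}

Section \ref{sec:prelim} collects background and states what we use from \cite{HN}. Theorem \ref{thm:connected} is proved in Section \ref{sec:connected}, where we also study $\mathcal E_D$. Section \ref{sec:entropy} contains the entropy estimates. Theorem \ref{thm:main} and Corollary \ref{cor:topology} are proved in Section \ref{sec:completion}, and Theorem \ref{thm:coarse} in Section \ref{sec:coarse}.

\subsection*{Notation}

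We put $\T:=\R/\Z$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $D$ and may change from line to line, and $A\asymp B$ means $cB\leq A\leq CB$. We apply $\rho_D$ to points of $X$ by projecting them to $\SD$. A sequence in $\SD$ is \emph{divergent} if it eventually leaves every compact set.

\section{Preliminaries}
\label{sec:prelim}

Section \ref{sec:marked} describes the marked shift locus as a branched covering. Section \ref{sec:metric} lists the properties of $\rho_D$ that we need.

\subsection{Critical B\"ottcher coordinates}
\label{sec:marked}

We refer to \cite[Section 2]{DP1} for the following facts. The map $g$ is continuous and proper, and $X$ is connected. For $m\geq1$, put
\[
\Omega_m:=\{u\in\R_{>0}^n:D^m\min_iu_i>\max_iu_i\},\qquad X_m:=g^{-1}(\Omega_m).
\]
The cones $\Omega_m$ are convex and exhaust $\R_{>0}^n$. If $\varphi_f$ is the B\"ottcher coordinate of $f\in X_m$, define $\theta^m(f)\in\T^n$ by
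\[
\varphi_f(f^m(c_i))=\exp\bigl(D^mg_i(f)+2\pi\sqrt{-1}\,\theta^m_i(f)\bigr).
\]
Thus $\theta^{m+1}=D\theta^m$. In these exponential coordinates, the map
\[
\Phi_m:=(g,\theta^m)\colon X_m\to\Omega_m\times\T^n
\]
is proper and holomorphic, so it is a finite branched covering. In particular, it is open, and paths can be lifted from any initial point, though not always uniquely.

A path in $X$ is \emph{radial} if $\theta^m$ is constant along it for large $m$. Every path of heights has a radial lift from any initial point. Branner--Hubbard stretching \cite{BH1} is a continuous action of $\R_{>0}$ on $X$ which multiplies $g$ by scalars. It multiplies $h_0/h_n$ by the same scalar, so this ratio can be adjusted freely without changing $[g_1:\dots:g_n]$. A height vector is \emph{generic} if it lies on no wall.

We use quasiconformal surgery in the following standard form; see \cite{BF}. A family of piecewise smooth maps is called continuous if it is continuous in the uniform sense on compact sets, and in the $C^1$ sense away from the finitely many curves where the pieces meet.

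\begin{lemma}
\label{lem:straighten}
Let $F_\lambda\colon\mathbb C\to\mathbb C$ be a continuous family of piecewise smooth quasiregular maps of degree $D$, with continuously marked critical points, all of which escape to infinity. Suppose that, locally uniformly in $\lambda$, the iterates of $F_\lambda$ have bounded dilatation and $F_\lambda$ agrees near infinity with a monic centered polynomial $p_\lambda$. Then there is a continuous family $f_\lambda\in X$ such that
\[
\varphi_{f_\lambda}(f_\lambda^M(c_i))=\varphi_{p_\lambda}(F_\lambda^M(c_i))
\]
for all $i$ and all large $M$, and $f_\lambda=F_\lambda$ whenever $F_\lambda$ is a polynomial.
\end{lemma}

\begin{proof}
Pull back the standard complex structure near infinity by the iterates of $F_\lambda$, and use the standard structure on the non-escaping set. Integrate this invariant structure by a quasiconformal map $\Psi_\lambda(z)=z+o(1)$, and put $f_\lambda:=\Psi_\lambda F_\lambda\Psi_\lambda^{-1}$. Then $f_\lambda\in X$, and $\varphi_{f_\lambda}\circ\Psi_\lambda=\varphi_{p_\lambda}$ near infinity. The non-escaping set of $F_\lambda$ is a quasiconformal image of a hyperbolic Julia set, so it has area zero. The Beltrami coefficients therefore depend continuously on $\lambda$ almost everywhere, and hence $\Psi_\lambda$ and $f_\lambda$ depend continuously on $\lambda$.
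\end{proof}

\begin{lemma}
\label{lem:ramification}
If $\Phi_m$ is not a local homeomorphism at $f$, then $f^a(c_j)=c_i$ for some $i\neq j$ and $0\leq a<m$.
\end{lemma}

\begin{proof}
Any such relation on $X_m$ has $a<m$. Suppose there is none. Choose cutoff functions $\psi_i$, equal to $1$ near $c_i$, whose supports are disjoint, lie in the basin of infinity, and avoid the forward orbits of the critical values. For small $\lambda\in\mathbb C^n$, the map $F_\lambda:=f+\sum\lambda_i\psi_i$ is quasiregular and satisfies $G_f\circ F_\lambda\geq\frac32G_f$. Each orbit thus visits the supports boundedly many times, and Lemma \ref{lem:straighten} applies. For large $M$,
\[
\varphi_{f_\lambda}(f^M_\lambda(c_i))=\varphi_f\bigl(f^{M-1}(f(c_i)+\lambda_i)\bigr),
\]
and the right side is a univalent function of $\lambda_i$ near $0$. By invariance of domain, the $f_\lambda$ fill a neighborhood of $f$. On this neighborhood $\Phi_M$, and therefore $\Phi_m$, is injective.
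\end{proof}

\begin{lemma}
\label{lem:count}
If $u\in\R^n_{>0}$ is generic, then $g^{-1}(u)$ has at most $C(\max_iu_i/\min_iu_i)^n$ components.
\end{lemma}

\begin{proof}
Let $m$ be minimal with $u\in\Omega_m$. Each component of $g^{-1}(u)$ covers $\{u\}\times\T^n$, so it suffices to show that $\deg\Phi_m\leq CD^{mn}$. The functions $\max\{g_i,u_i\}$ are continuous and plurisubharmonic on $\mathcal P^\times\cong\mathbb C^n$, and are bounded above by $\log^+\|\cdot\|+O(1)$. The measure $\bigwedge_idd^c\max\{g_i,u_i\}$ therefore has total mass at most $C$; see \cite[Section 5.6]{Kl}. On $X_m$ it is, up to a fixed normalizing constant, $D^{-mn}$ times the pullback under $\Phi_m$ of Haar measure on $\{u\}\times\T^n$. Hence $D^{-mn}\deg\Phi_m\leq C$.
\end{proof}

\subsection{The entropy metric}
\label{sec:metric}

Let $\ell\in\R_{>0}^{2n}$ be a length function on the rose with $2n$ petals. Its unit entropy normalization $L=Q(\ell)$ is the unique multiple of $\ell$ satisfying
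\begin{equation}
\label{eq:entropy}
\sum_Sw_S=1,\qquad w_S:=(2|S|-1)e^{-L(S)},\qquad L(S):=\sum_{j\in S}L_j,
\end{equation}
where $S$ runs over the non-empty sets of petals. A vector $V$ is tangent to this hypersurface when $\sum w_SV(S)=0$, and its entropy norm is given by
\begin{equation}
\label{eq:norm}
\|V\|^2=\frac1Z\sum_Sw_SV(S)^2,\qquad Z:=\sum_Sw_SL(S);
\end{equation}
see \cite{ACR} and \cite[Section 2.2]{HN}. Lengths of paths of length functions, and distances between length functions, are always measured after applying $Q$.

Suppose that $g_1\geq g_j$ for all $j$. We record the heights by the homogeneous coordinates
\[
x=[x_0:x_1:\dots:x_n]:=[h_0:g_1:\dots:g_n],
\]
which determine them. Up to scaling and permuting the petals, the base length function of \cite{HN} is
\[
\ell(x)=(x_0,x_2,\dots,x_n,x_1,\dots,x_1),
\]
with $x_1$ repeated $n$ times. Since $x_n\leq x_1$, its two smallest entries are the two smallest of $x_0,\dots,x_n$. The \emph{entropy length} of a path of heights is the length of the corresponding path $\ell(x)$.

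We use the following properties of $\rho_D$.

\begin{enumerate}
\item[(M1)] It is a length metric inducing the usual topology \cite[Propositions 1.1 and 3.14]{HN}.
\item[(M2)] It is at least the entropy distance between the base length functions \cite[Corollary 3.13]{HN}.
\item[(M3)] The distance between the endpoints of a radial lift of a polygonal path of heights with generic vertices is at most the entropy length of that path.
\item[(M4)] A component of a generic fiber of $g$ has $\rho_D$-diameter at most $nH^{-1}\|dQ_\ell(\ell_{2n}\partial_{2n})\|$, where $\ell=\ell(x)$ and $H:=\max\{h_1,1/h_n\}\geq1$.
\item[(M5)] A sequence with $h_1\to\infty$ whose image in $\PST_D^*$ converges is Cauchy \cite[Proposition 5.7]{HN}.
\end{enumerate}

For (M3), the lift meets the walls at finitely many times. In between it is an independent stretching path, because independent stretching preserves $\theta^m$ and $\Phi_m$ is locally injective there. So it is an admissible pure-height curve, and its length in the sense of \cite[Sections 3.2 and 3.4]{HN} is its entropy length. For (M4), such a component is a twist torus \cite[Theorem 1.2]{DP1}. Two of its points are joined by $n$ coordinate twists, each through at most one period. The normalization of the twist norm bounds the length of each by $H^{-1}\|dQ_\ell(\ell_{2n}\partial_{2n})\|$, as in the proof of \cite[Lemma 5.5]{HN}.

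\section{Connectedness of height regions}
\label{sec:connected}

In Section \ref{sec:isolation} we show that a very high critical point separates the other critical orbits. In Section \ref{sec:sheets} we use this to join the sheets of $\Phi_m$, and in Section \ref{sec:proof-connected} we deduce Theorem \ref{thm:connected}. Section \ref{sec:cantor} concerns $\mathcal E_D$.

\subsection{Isolating postcritical points}
\label{sec:isolation}

A point $z$ is \emph{precritical} if $f^r(z)$ is critical for some $r\geq0$. In the basin of infinity, these are the critical points of $G_f$. If the ascending gradient line of $G_f$ from $z$ contains no precritical point, it reaches infinity and defines an \emph{external angle} $\alpha(z)\in\T$. This condition is open in $(f,z)$, and $\alpha$ is continuous where it is defined.

Suppose that $g_l>g_p$ for all $p\neq l$. By the Riemann--Hurwitz formula, $\{G_f<g_l\}$ has two components, the \emph{lobes}. They are separated by the two ascending gradient lines from $c_l$. The angles of these lines have the same image under multiplication by $D$, so they divide $\T$ into two open arcs $J,J'$ of length at least $1/D$. If a point of a lobe has an external angle, then the arc containing that angle determines the lobe. The two lines move continuously with $f$, and the arcs are constant along any path on which $g_l$ remains strictly largest and $\theta_l^m$ is constant.

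\begin{definition}
Let $I=\{1,\dots,n\}$, or let $I$ omit one index $i$ and fix a relation $f^a(c_j)=c_i$ with $j\in I$. A polynomial $f\in X$, satisfying this relation in the second case, is \emph{independent} if for large $m$ the angles $\theta^m_p(f)$, $p\in I$, satisfy no non-trivial integer linear relation in $\T$. We put $\PC(f):=\{f^b(c_p):b\geq0,\ p\in I\}$.
\end{definition}

Note that $\PC(f)$ contains all the critical points.

\begin{lemma}
\label{lem:rays}
If $f$ is independent, the points $f^b(c_p)$, with $b\geq0$ and $p\in I$, are distinct. Those which are not precritical have external angles. These angles are constant along radial paths of independent polynomials with the same relation.
\end{lemma}

\begin{proof}
To a point $z$ of the basin attach the tail of the sequence $\arg\varphi_f(f^M(z))$. This tail is constant along gradient lines. By independence, different pairs $(b,p)$ give different tails, which proves the first claim.

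Suppose the ascending line from $z\in\PC(f)$ contains a point $z'$ with $f^r(z')$ critical. Then $f^r(z)$ and $f^r(z')$ belong to $\PC(f)$ and have the same tail. They are therefore equal, and $z$ is precritical. Finally, along a radial path $\alpha(z)$ is continuous and $D^M\alpha(z)$ is constant for large $M$.
\end{proof}

\begin{lemma}
\label{lem:isolation}
Let $f_s$, $s\geq0$, be a radial path of independent polynomials with relation $f^a(c_j)=c_i$ and heights $u+s\mathbf e_l$, where $l\notin\{i,j\}$. Suppose that the sequence $M\mapsto(\theta_p^M(f_0))_{p\in I}$ is dense in $\T^I$. Given $t>0$, for all large $s$ no component of $\{G_{f_s}<t\}$ contains two points of $\PC(f_s)$.
\end{lemma}

\begin{proof}
For large $s$ the height $g_l$ is strictly largest, and the arcs $J,J'$ do not depend on $s$. Only finitely many pairs $(b,p)$ satisfy $D^bu_p<t$. It therefore suffices to separate two given points $z=f_s^b(c_p)$ and $z'=f_s^{b'}(c_{p'})$, with $b\leq b'$.

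The set of $\theta\in\T^I$ with $D^b\theta_p\in J$ and $D^{b'}\theta_{p'}\in J'$ is open. It is clearly non-empty if $p\neq p'$. If $p=p'$, then $b<b'$, and it is non-empty because $D^{b'-b}J$ omits at most one point of $\T$. By density and Lemma \ref{lem:rays}, there is $M$, independent of $s$, such that $\alpha(f_s^M(z))\in J$ and $\alpha(f_s^M(z'))\in J'$. Once $g_l>D^Mt$, the map $f_s^M$ sends each component of $\{G_{f_s}<t\}$ into one lobe. No such component can then contain both $z$ and $z'$.
\end{proof}

\subsection{Joining the sheets}
\label{sec:sheets}

Let $\T_{ija}:=\{\theta\in\T^n:\theta_i=D^a\theta_j\}$. Call $\theta$ \emph{$m$-simple} if it lies on at most one of the subtori $\T_{ija}$ with $a<m$. A sufficiently small ball $N$ about such a point meets at most one of these subtori, and meets it in a hyperplane section. We call $N$ an \emph{$m$-simple ball}.

\begin{lemma}
\label{lem:local}
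Let $V\subset\Omega_m$ be open and convex, let $N$ be an $m$-simple ball, and let $Y$ be a component of $\Phi_m^{-1}(V\times N)$. Then $\Phi_m\colon Y\to V\times N$ is either a homeomorphism or a cyclic covering of degree $d\geq2$ branched over
\[
\mathcal D:=(V\cap\Pi_{ija})\times(N\cap\T_{ija})
\]
for some $i,j,a$. In the second case, each point of $\mathcal D$ has a single preimage in $Y$, and this preimage satisfies $f^a(c_j)=c_i$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ramification}, all branch values in $V\times N$ lie in one such set $\mathcal D$. If there are none, use that $V\times N$ is simply connected. Otherwise $\mathcal D$ is a codimension two affine section of a convex open set, so its complement has fundamental group $\Z$, generated by a meridian at any point of $\mathcal D$. The complement of the complex hypersurface $\Phi_m^{-1}(\mathcal D)$ in $Y$ is connected. It is thus a cyclic covering, and it remains connected over a small ball about any point of $\mathcal D$. That point therefore has a single preimage, of local degree $d$. Lemma \ref{lem:ramification} gives the relation.
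\end{proof}

Suppose $Y$ is of the second kind, and write $\Pi=\Pi_{ija}$. The coordinates $(\theta_p)_{p\neq i}$ parametrize $\T_{ija}$. Choose $\theta\in N\cap\T_{ija}$ for which they have a dense orbit under multiplication by $D$; almost every choice works. These coordinates then satisfy no integer relation, so $D^{M-m}\theta$ is $M$-simple for all $M\geq m$. Choose $f_*\in Y$ over a point of $\mathcal D$ with angle $\theta$, and let
\[
\mathcal L:=\{\text{endpoints of radial paths starting at }f_*\}.
\]

For $M\geq m$, let $N_M$ be an $M$-simple ball about $D^{M-m}\theta$, and let $Y_M$ be the component of $\Phi_M^{-1}(\Omega_M\times N_M)$ containing $f_*$. By Lemma \ref{lem:local}, its degree is the local degree at $f_*$, which is $d$. The set $\mathcal L$ is the increasing union of the sets $Y_M\cap\{\theta^M=D^{M-m}\theta\}$. It follows that $\mathcal L$ consists of one continuous section of $g$ over $\Pi$, and $d$ disjoint continuous sections, called \emph{pages}, over each side of $\Pi$. The polynomials over $\Pi$ are independent, with relation $f^a(c_j)=c_i$. Also $Y\cap\{\theta^m=\theta\}\subset\mathcal L$, as one sees by lifting segments that end at $g(f_*)$.

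\begin{proposition}
\label{prop:pages}
Let $l\notin\{i,j\}$ and $u^0\in\R^n_{>0}\setminus\Pi$. For all large $s$, the $d$ points of $\mathcal L$ over $u:=u^0+s\mathbf e_l$ lie in one component of $g^{-1}(u)$.
\end{proposition}

\begin{proof}
Put $(q,r):=(i,1)$ if $u_i>D^au_j$, and $(q,r):=(j,a+1)$ otherwise. Let $u^*\in\Pi$ be obtained from $u$ by decreasing the $q$-th coordinate, and let $f\in\mathcal L$ lie over $u^*$. Write $G=G_f$ and
\[
v:=f(c_i)=f^r(c_q),\qquad \tau:=D^ru_q>G(v).
\]
The point $v$ is not precritical, and $\tau$ does not depend on $s$. By Lemma \ref{lem:isolation}, we may take $s$ so large that each component of $\{G<2\tau\}$ contains at most one point of $\PC(f)$.

\smallskip
\emph{Step 1: a family of Blaschke products.}
Choose $\tau<\tau_1<\tau_2<2\tau$ such that $[\tau_1,\tau_2]$ contains no number $D^bu_p^*$ with $b\in\Z$. Let $B$ be the component of $\{G<\tau_1\}$ containing $v$. Let $B'\subset B''$ be the components of $\{G<\tau_1/D\}$ and $\{G<\tau_2/D\}$ containing $c_i$. These are analytic Jordan domains, $\overline{B''}\setminus B'$ is an annulus, and $\overline{B''}\cap\PC(f)=\{c_i\}$. Identify $(B',c_i)$ and $(B,v)$ conformally with $(\mathbb D,0)$, so that $f\colon B'\to B$ becomes $z^2$ if $a\geq1$, and $z^3$ if $a=0$.

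For $\lambda\in\mathbb D$, let $A_\lambda(z):=(z+\lambda)/(1+\bar\lambda z)$. We define $b_\lambda\colon B'\to B$ and a point $w(\lambda)\in B$, which will be the $r$-th iterate of $c_q$.
\begin{itemize}
\item If $a\geq1$ and $q=j$, put $b_\lambda(z):=A_\lambda(z)^2$. Its critical value is $0$, and $w(\lambda):=b_\lambda(0)=\lambda^2$.
\item If $a\geq1$ and $q=i$, put $b_\lambda(z):=A_{-\lambda^2}(A_\lambda(z)^2)$. Then $b_\lambda(0)=0$, and $w(\lambda):=-\lambda^2$ is the critical value.
\item If $a=0$, put $b_\lambda(z):=z^2A_\lambda(z)$. One critical point is $0$, with value $0$. Give the other the label $q$, and let $w(\lambda)$ be its value.
\end{itemize}
In the first two cases the critical point of $b_\lambda$ carries the label $i$. In the third, $w(\zeta\lambda)=\zeta^3w(\lambda)$ for $|\zeta|=1$, and for real $\lambda\in[0,1)$ the value $w(\lambda)=\max_{[-\lambda,0]}b_\lambda$ increases strictly from $0$ to $1$. In every case $b_0=f$, and $w\colon\mathbb D\to B$ is topologically a finite cyclic covering branched only over $v$.

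\smallskip
\emph{Step 2: surgery.}
On $\partial B'$ we have $b_\lambda=f\circ\psi_\lambda$ for a unique smooth family of diffeomorphisms with $\psi_0=\mathrm{id}$. Extend these to a smooth family of diffeomorphisms of $\overline{B''}\setminus B'$ that are the identity on $\partial B''$, using $\psi_{t\lambda}$, $0\leq t\leq1$, on the intermediate circles. Define
\[
F_\lambda:=b_\lambda\ \text{ on }B',\qquad F_\lambda:=f\circ\psi_\lambda\ \text{ on }\overline{B''}\setminus B',\qquad F_\lambda:=f\ \text{ elsewhere}.
\]
Since $\tau_2/D<\tau$, the set $\{G\geq\tau\}$ is forward invariant and disjoint from $\overline{B''}$. The annulus maps into this set. Thus every orbit meets the annulus at most once, and the iterates of $F_\lambda$ have bounded dilatation.

Let $E_0$ be a small closed disk about $v$. Let $E_1$ be the ascending gradient arc from $v$ to the level $\tau$, which exists by Lemma \ref{lem:rays}. Let $E_2$ be the Jordan curve bounding the component of $\{G<\tau\}$ that contains $v$. The forward $f$-orbit of $E:=E_0\cup E_1\cup E_2$ avoids $\overline{B''}$. This is clear for $E_2$, and it holds for $E_0$ because it holds for $v$. If $f^b(E_1)$ met $\overline{B''}$, then descending along this arc would place $f^b(v)$ in the same component of $\{G<2\tau\}$ as $c_i$, which is excluded.

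Lemma \ref{lem:straighten} now gives a continuous family $f_\lambda\in X$, for $\lambda\in w^{-1}(E)$, with $f_0=f$. Fix a large $M$. Then
\begin{equation}
\label{eq:surgery}
\varphi_{f_\lambda}(f_\lambda^M(c_p))=
\begin{cases}
\varphi_f(f^M(c_p)),&p\neq q,\\
\varphi_f(f^{M-r}(w(\lambda))),&p=q.
\end{cases}
\end{equation}
The curve $E_2$ winds once around $v$, so $w^{-1}(E_2)$ is connected. By \eqref{eq:surgery}, $\{f_\lambda:w(\lambda)\in E_2\}$ is a connected subset of $g^{-1}(u)$.

\smallskip
\emph{Step 3: every page is reached.}
Shrink $E_0$ if necessary. As $v$ is not precritical, \eqref{eq:surgery} identifies $E_0$ with a small disk in $\Omega_M\times N_M$ transverse to the branch locus. By Lemma \ref{lem:local}, the part of $Y_M$ over the punctured disk is a connected covering of it. The map $\lambda\mapsto f_\lambda$ sends the covering $w^{-1}(E_0\setminus\{v\})$ to this one and commutes with the projections. It is therefore onto.

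Take $z\in E_1\cap E_0$ with $z\neq v$. We have shown that each page on the side of $u$ contains some $f_\lambda$ with $w(\lambda)=z$. Continue $\lambda$ along the lift under $w$ of the rest of $E_1$. By \eqref{eq:surgery}, this gives a radial path whose heights avoid $\Pi$, so it stays in the same page. It ends over $u$, at a parameter with $w(\lambda)\in E_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:connected}}
\label{sec:proof-connected}

\begin{proof}
By path lifting, every component of $g^{-1}(U')$ meets $g^{-1}(U)$. Let $\chi\colon g^{-1}(U)\to\{0,1\}$ be continuous. We must show that $\chi$ agrees at any two points of $g^{-1}(U)$ that are joined by a path in $g^{-1}(U')$. Choose $m$ so that the path lies in $X_m$, and put $V:=U'\cap\Omega_m$. It suffices to extend $\chi$ from $g^{-1}(U\cap V)$ to a locally constant function on $g^{-1}(V)$.

Let $Y$ be as in Lemma \ref{lem:local}. We claim that $\chi$ is constant on $Y\cap g^{-1}(U)$. If $Y$ is unramified, this set is homeomorphic to $(U\cap V)\times N$ and is connected. Otherwise, construct $\mathcal L$ as above. Each point of $Y\cap g^{-1}(U)$ can be joined to $\mathcal L$ by lifting a path of angles at constant heights. So it is enough to show that $\chi$ is constant on $\mathcal L\cap g^{-1}(U)$. If $\Pi$ meets $U$ at a point $u$, then lifting segments joins every point of $\mathcal L\cap g^{-1}(U)$ to the single point of $\mathcal L$ over $u$. If not, $U$ lies on one side of $\Pi$, and $\chi$ is constant on the part of each page over $U$. By hypothesis $U$ is $l$-invariant for some $l\notin\{i,j\}$, so Proposition \ref{prop:pages} shows that these constants agree. This proves the claim.

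Extend $\chi$ to $Y$ by its constant value. Two such extensions agree on $Y\cap Y'$, because a radial lift of a segment from a point of $Y\cap Y'$ to heights in $U\cap V$ stays in $Y\cap Y'$. We obtain a locally constant function on the set of $f\in g^{-1}(V)$ for which $\theta^m(f)$ is $m$-simple. The remaining angles form a finite union of submanifolds of codimension two. Since $\Phi_m$ has finite fibers, their preimage is a real-analytic subset of codimension at least two in the manifold $g^{-1}(V)$. It separates no connected open set, so the function extends across it. The result agrees with $\chi$ on all of $g^{-1}(U\cap V)$, since any point can be joined within its fiber of $g$ to a point with $m$-simple angle.

For the second assertion, let $U$ be $1$-invariant and $2$-invariant, and take $U'=\R^n_{>0}$. Every wall with $\{i,j\}=\{1,2\}$ meets $U$, and for any other wall we can take $l=1$ or $l=2$. As $X$ is connected, so is $g^{-1}(U)$. The last assertion follows by taking $U=\{u:u_j<\eps u_i\text{ for }i\leq k<j\}$ and projecting to $\SD$.
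\end{proof}

\subsection{One dominant critical point}
\label{sec:cantor}

For $\eps\in(0,1)\setminus D^\Z$, put
\[
O_\eps:=\{f\in\mathcal P^\times:g_1=1,\ g_j<\eps\text{ for }j\geq2\}.
\]
This set is open in $\{h_1=1\}$. It is locally real-analytic, and hence locally connected. For $\xi\in\mathcal E_D$, let $P_\eps(\xi)$ be the component of $O_\eps$ containing $\xi$. If $\eps'<\eps$, the closure of $P_{\eps'}(\xi)$ is a compact subset of $P_\eps(\xi)$. Thus $\bigcap_\eps P_\eps(\xi)$ is a continuum in $g^{-1}(1,0,\dots,0)$, and it equals $\xi$. Consequently the sets $P_\eps(\xi)$ project to a neighborhood basis of $\xi$ in $\mathcal T^\times$. The same argument identifies $\mathcal E_D$ with $\varprojlim\pi_0(O_\eps)$.

\begin{lemma}
\label{lem:pieces}
Every component $P$ of $O_\eps$ meets $X$ in a non-empty connected set.
\end{lemma}

\begin{proof}
Choose $f\in P$ with as many escaping critical points as possible, and let $I$ be their set of labels. Fixing the heights and the B\"ottcher coordinates of a high iterate of each $c_p$, $p\in I$, defines a closed complex-analytic subset of $\{g_j<\eps\text{ for }j\notin I\}$. Its component through $f$ lies in $P$ and has dimension at least $n-|I|$. By maximality, the $g_j$ with $j\notin I$ vanish on this component. It is therefore compact, hence a point, and so $f\in X$.

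For connectedness, we construct a locally constant map $\kappa\colon O_\eps\to\pi_0(O_\eps\cap X)$ such that $f\in\kappa(f)$ whenever $f\in X$. Fix $\eps_-<\eps<\eps_+$ with $[\eps_-,\eps_+]\cap D^\Z=\emptyset$; in particular $\eps_+<D\eps_-$.

Let $f\in O_\eps$. The critical levels of $G_f$ in $[\eps,\infty)$ are powers of $D$. Let $B'$ be a component of $\{G_f<\eps\}$ containing a critical point, let $B''\supset B'$ be the component of $\{G_f<\eps_+\}$ containing it, and put $B:=f(B')$. These are analytic Jordan domains, and $\gamma:=B\cap\{G_f=D\eps_-\}$ is a Jordan curve. Let $d$ be the degree of $f\colon B'\to B$. Choose a proper holomorphic map $b\colon B'\to B$ of degree $d$ with a single critical point, whose critical value lies on $\gamma$. Choose a diffeomorphism $\psi$ of $\overline{B''}\setminus B'$ that is the identity on $\partial B''$ and satisfies $f\circ\psi=b$ on $\partial B'$. Replace $f$ by $b$ on $B'$ and by $f\circ\psi$ on the annulus. The critical point of $b$ receives the labels of all critical points of $f$ in $B'$.

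Do this for every such $B'$. Each orbit meets the annuli at most once, and the critical orbits escape. Lemma \ref{lem:straighten} gives a polynomial in $O_\eps\cap X$ with heights $(1,\eps_-,\dots,\eps_-)$. Let $\kappa(f)$ be its component.

The space of choices $(b,\psi)$ is connected. Indeed, $b$ is determined by its critical point, its critical value and a rotation. For fixed $b$, the isotopy classes of $\psi$ differ by powers of the twist through $1/d$ of a turn, and a full rotation of $b$ produces this twist. Thus $\kappa(f)$ is well defined. As $f$ varies, the level curves used above move smoothly, and so do the Riemann maps of the domains they bound. A choice of $(b,\psi)$ can therefore be continued to nearby $f$, and Lemma \ref{lem:straighten} shows that $\kappa$ is locally constant.

Now let $f\in O_\eps\cap X$. To prove $f\in\kappa(f)$, we may move $f$ along any path in $O_\eps\cap X$. First move it radially to heights $(1,\eps_-,\dots,\eps_-)$, and let $X_m$ contain this fiber. The critical values of each $f\colon B'\to B$ now lie on $\gamma$. The map $z\mapsto\arg\varphi_f(f^{m-1}(z))$ is a covering from $\gamma$ to the circle. Along a path in the fiber, it parametrizes the moving curve $\gamma$ by a fixed finite cover of $\T$, in which the position of $f(c_j)$ is a lift of $\theta^m_j$. By lifting a suitable path of angles, we can thus make the critical values of $f\colon B'\to B$ coincide, for all $B'$ at once. A proper map between disks with one critical value has one critical point. For the resulting polynomial we may choose $b=f$ and $\psi=\mathrm{id}$, and so $f\in\kappa(f)$.
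\end{proof}

\begin{proposition}
\label{prop:cantor}
The space $\mathcal E_D$ is a Cantor set.
\end{proposition}

\begin{proof}
As the space of components of a compact metric space, it is compact, metrizable and totally disconnected. It remains to show that each component $P$ of $O_\eps$ contains at least two elements of $\mathcal E_D$.

By Lemma \ref{lem:pieces} and path lifting, $P$ contains an independent polynomial $f_0\in X_m$ with $I=\{1,\dots,n\}$. Let $J,J'$ be the arcs determined by $c_1$, and let $\alpha$ be the external angle of $f_0(c_2)$. By independence $\alpha$ is not an endpoint of these arcs, say $\alpha\in J$. Lifting a path along which only $\theta_2^m$ varies, we get $f_t\in P$, for small $t\geq0$, with the same arcs and with $\alpha(f_t(c_2))=\alpha+t\in J$. All but countably many $f_t$ are independent. Hence, for a large $M$, we can choose independent $f_t$ and $f_{t'}$ with $D^M(\alpha+t)\in J$ and $D^M(\alpha+t')\in J'$.

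From each of these, decrease $g_2,\dots,g_n$ to zero along a radial path and take a limit point. Both limits lie in $P\cap g^{-1}(1,0,\dots,0)$. On $O_\eps\cap\{D^{M+1}g_2<1\}$, the condition that $f(c_2)$ and $f^{M+1}(c_2)$ lie in the same lobe is open and closed. By Lemma \ref{lem:rays}, it holds at the first limit and fails at the second. The two limits therefore lie in different components of $g^{-1}(1,0,\dots,0)$.
\end{proof}

\section{Entropy estimates}
\label{sec:entropy}

We need estimates that are uniform over all length functions. Section \ref{sec:rose} proves them on the rose, and Section \ref{sec:heights} restates them for critical heights.

\subsection{Estimates on the rose}
\label{sec:rose}

Order the petals so that $\ell_1\leq\ell_2\leq\cdots$, and put
\[
L:=Q(\ell),\qquad\Lambda:=1+\log(\ell_2/\ell_1),\qquad\mathfrak s_j:=\|dQ_\ell(\ell_j\partial_j)\|.
\]
Thus the speed of a path is at most $\sum_j\mathfrak s_j|\dot\ell_j|/\ell_j$.

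By \eqref{eq:entropy}, we have $L_1\leq C$, $L_2\geq\log2$, and
\begin{equation}
\label{eq:L1}
L_1\asymp1-e^{-L_1}=\sum_{S\neq\{1\}}w_S\asymp e^{-L_2}.
\end{equation}
Hence $\ell_2/\ell_1\asymp L_2e^{L_2}$, which gives
\begin{equation}
\label{eq:L2}
L_2\asymp\Lambda,\qquad|L_2-\Lambda|\leq C\log(2\Lambda).
\end{equation}

\begin{lemma}
\label{lem:upper}
We have $\mathfrak s_1\leq\Lambda^{-1/2}+C\Lambda^{-5/4}$. For $j\geq2$ and $t:=\ell_j/\ell_2$, we have
\[
\mathfrak s_j\leq Ct\Lambda^{1/2}e^{-c(t-1)\Lambda}.
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:norm} to define $\|V\|$ for all $V\in\R^{2n}$. Since $L(S)\geq L_2$ for $S\neq\{1\}$,
\[
Z\geq(1-e^{-L_1})L_2\geq L_2e^{-L_2}.
\]
Also $\sum_Sw_SL(S)(L(S)-L_2)\leq CL_2e^{-L_2}$, because the term $S=\{1\}$ is non-positive and the other terms decay exponentially in $L(S)-L_2$. Therefore $\|L\|^2\leq L_2+C$.

Put $W_j:=\sum_{S\ni j}w_S\leq\min\{1,Ce^{-L_j}\}$. The vector $dQ_\ell(\ell_j\partial_j)$ differs from $L_j\partial_j$ by a multiple of $L$, and tangency shows that it equals $L_j\partial_j-(L_jW_j/Z)L$. Thus
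\[
\mathfrak s_j\leq L_j\Bigl(\frac{W_j}{Z}\Bigr)^{1/2}+\frac{L_jW_j}{Z}(L_2+C)^{1/2}.
\]
For $j\geq2$ we have $L_j=tL_2$, and both terms are at most $CtL_2^{1/2}e^{-(t-1)L_2/2}$. For $j=1$, use \eqref{eq:L1} and $L_1/(1-e^{-L_1})\leq1+L_1$ to get
\[
\mathfrak s_1\leq Ce^{-L_2/2}+\frac{1+L_1}{L_2}(L_2+C)^{1/2}\leq L_2^{-1/2}+CL_2^{-3/2}.
\]
Both claims now follow from \eqref{eq:L2}.
\end{proof}

\begin{lemma}
\label{lem:lower}
For each petal $j$, the function $e^{-L_j/2}$ is Lipschitz for the entropy metric. The entropy distance between $\ell$ and $\ell'$ is at least $|2\sqrt{\Lambda(\ell)}-2\sqrt{\Lambda(\ell')}|-C$.
\end{lemma}

\begin{proof}
Since $Z\leq C$, formula \eqref{eq:norm} gives $\|V\|^2\geq ce^{-L_j}V_j^2$. This is the first claim.

Fix $j$, and put $\delta_j:=1-e^{-L_j}=\sum_{S\neq\{j\}}w_S$ and $u_j:=\log(C_0/\delta_j)$, where $C_0:=e\sum_S(2|S|-1)$. We have $L_je^{-L_j}\leq\delta_j$. Jensen's inequality, with weights $w_S/\delta_j$, then gives
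\[
Z\leq\delta_j+\delta_j\log\Bigl(\sum_{S\neq\{j\}}\frac{w_S}{\delta_j}e^{L(S)}\Bigr)\leq\delta_ju_j.
\]
Along a path, the Cauchy--Schwarz inequality yields
\[
\dot\delta_j^{\,2}=\Bigl(\sum_{S\neq\{j\}}w_S\dot L(S)\Bigr)^2\leq\delta_jZ\|\dot L\|^2\leq\delta_j^2u_j\|\dot L\|^2.
\]
So $2\sqrt{u_j}$ is $1$-Lipschitz, and so is $\max_j2\sqrt{u_j}$. By \eqref{eq:L1} and \eqref{eq:L2}, this maximum equals $2\sqrt\Lambda+O(1)$.
\end{proof}

\subsection{Paths of heights}
\label{sec:heights}

In the coordinates $x$ of Section \ref{sec:metric}, let $x_{(1)}\leq x_{(2)}$ be the two smallest entries. Then $R=x_{(2)}/x_{(1)}$ and $\Lambda=1+\log R$.

\begin{corollary}
\label{cor:moves}
The following estimates hold.
\begin{enumerate}
\item Suppose the two smallest coordinates are constant along a path, and each non-constant coordinate is monotone and at least $Kx_{(2)}$, where $K\geq1$. Then the entropy length is at most $Ce^{-c(K-1)\Lambda}$.
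\item Suppose only $x_0$ varies, or only $x_n$ varies, and that it is monotone and remains the smallest coordinate. If $R,R'$ are the values at the endpoints, then the entropy length is at most $|2\sqrt{\log R}-2\sqrt{\log R'}|+C$.
\item Let $y\in[0,\infty)^{n+1}$ have at least two positive entries. In the coordinates $(1/x_0,\dots,1/x_n)$ near $y$, entropy length is at most a constant, depending on $y$, times Euclidean length.
\item A component of a generic fiber has $\rho_D$-diameter at most $CH^{-1}t\Lambda^{1/2}e^{-c(t-1)\Lambda}$, where $t=x_1/x_{(2)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Lemma \ref{lem:upper}. In (1), each moving petal contributes at most $C\int_K^\infty\Lambda^{1/2}e^{-c(t-1)\Lambda}\,dt$. In (2), a single petal moves, and we integrate $\Lambda^{-1/2}+C\Lambda^{-5/4}$ with respect to $\Lambda$. In (3), the quantities $\Lambda$ and $x_{(2)}$ are bounded. Hence $\ell_j\mathfrak s_j$ is bounded for every $j$, and $\mathfrak s_j|d\ell_j|/\ell_j=\ell_j\mathfrak s_j\,|d(1/\ell_j)|$. Statement (4) follows from (M4).
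\end{proof}

\section{The metric completion}
\label{sec:completion}

Section \ref{sec:slices} shows that connected subsets of certain slices have small diameter. Section \ref{sec:cauchy} combines this with Theorem \ref{thm:connected} to characterize Cauchy sequences. The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:topology} are completed in Section \ref{sec:proof-main}.

\subsection{Connected sets of small diameter}
\label{sec:slices}

\begin{lemma}
\label{lem:lift}
Let $f\in X$, and let $u(t)$, $0\leq t\leq1$, be a piecewise $C^1$ path of heights starting at $g(f)$, with $u_1(t)\geq u_j(t)$ for all $j$. There is $f'\in g^{-1}(u(1))$ such that $\rho_D(f,f')$ is at most the entropy length of $u$, and $f,f'$ lie in a connected subset of $g^{-1}(u([0,1]))$.
\end{lemma}

\begin{proof}
Since $g$ is open on $X$, there are $f_\nu\to f$ with generic heights whose first entry is largest. Choose polygonal paths from $g(f_\nu)$, with generic vertices in the same convex region, which converge to $u$ uniformly and in entropy length. Their radial lifts from $f_\nu$ lie in a compact subset of $X$. Pass to a subsequence along which the endpoints converge and the images converge in the Hausdorff topology. The limit of the images is connected, and the distance bound follows from (M3) and (M1).
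\end{proof}

Let $1\leq k\leq n-1$. Let $z=(z_0,z_{k+1},\dots,z_n)$ be positive, and let $T\geq z_{k+1}\geq\dots\geq z_n$. Define $\mathcal A(z,T)$ to be the set of $f\in\SD$ such that
\[
[h_0:\dots:h_n]=[z_0:x_1:\dots:x_k:z_{k+1}:\dots:z_n]\quad\text{for some }x_1\geq\dots\geq x_k>T.
\]
Let $z_{(1)}\leq z_{(2)}$ be the two smallest entries of $z$.

\begin{proposition}
\label{prop:slice}
There is $K_0\geq2$, depending only on $D$, with the following property. If $K:=T/z_{(2)}\geq K_0$, then every connected subset of $\mathcal A(z,T)$ has $\rho_D$-diameter at most $Ce^{-cK}$.
\end{proposition}

\begin{proof}
On $\mathcal A(z,T)$ we have $\Lambda=1+\log(z_{(2)}/z_{(1)})$. For each integer $s\geq0$, let $x^s$ be the height vector of the above form with $x_1=\dots=x_k=2^sT$. It satisfies $h_1/h_n\leq2^sKe^\Lambda$. Choose a generic height vector $\tilde x^s$ as close to $x^s$ as is needed below.

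By Lemma \ref{lem:count}, the fiber over $\tilde x^s$ has at most $C(2^sKe^\Lambda)^n$ components. By Corollary \ref{cor:moves}(4), each has diameter at most $Ce^{-c2^sK\Lambda}$. Suppose $f\in\mathcal A(z,T)$ has $2^sT<x_k\leq2^{s+1}T$. Decrease $x_1,\dots,x_k$ linearly to $2^sT$, and then move to $\tilde x^s$. Lemma \ref{lem:lift} and Corollary \ref{cor:moves}(1) show that $f$ is within $Ce^{-c2^sK\Lambda}$ of the fiber over $\tilde x^s$.

Taking neighborhoods of the fiber components, we obtain an open cover of $\mathcal A(z,T)$ whose diameters have sum at most
\[
C\sum_{s\geq0}(2^sK)^ne^{n\Lambda}e^{-c2^sK\Lambda}.
\]
If $cK_0\geq2n$, this is at most $C\sum_s(2^sK)^ne^{-c2^sK/2}\leq Ce^{-cK/4}$, since $\Lambda\geq1$. Any two points of a connected subset are joined by a finite chain of distinct members of the cover in which consecutive members intersect. Their distance is at most the sum of the diameters.
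\end{proof}

\subsection{Cauchy sequences}
\label{sec:cauchy}

\begin{proposition}
\label{prop:cauchy}
A divergent sequence $f_\nu\in\SD$ is Cauchy if and only if $\iota(f_\nu)$ converges to a point of $\mathcal K_D$ that does not lie over $\omega_-$ or $\omega_+$.
\end{proposition}

\begin{proof}
Suppose first that the sequence is Cauchy. Join $f_\nu$ to $f_{\nu+1}$ by a path of length at most $\rho_D(f_\nu,f_{\nu+1})+2^{-\nu}$. The concatenation $f_t$ converges in $\hat{\mathcal S}_D$ as $t\to\infty$. By (M2) and Lemma \ref{lem:lower}, $R(f_t)$ is bounded and every normalized petal length converges in $[0,\infty]$. By \eqref{eq:L1} and \eqref{eq:L2}, the two smallest have finite positive limits. Hence $\mu(f_t)$ converges to some $y\neq\omega_\pm$. If $y\in\Sigma$, then $\iota(f_t)$ converges.

Assume $y_2>0$, and lift the path to $X$. The limit set of $\mu^\times(f_t)$ is connected and finite, so after relabelling we have $\mu^\times(f_t)\to y$. Stretch $f_t$ so that $h_1=1$. Its heights then converge to $(1,y_1/y_2,\dots,y_1/y_n)$. The limit set of the stretched path in $\mathcal P^\times$ is a continuum in the fiber of $g$ over this point. Thus $\pi^\times(f_t)$ converges, and so does $\iota(f_t)$.

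Conversely, suppose that $\iota(f_\nu)$ converges to a point over $y\in\Delta\setminus\{\omega_\pm\}$. Since the sequence is divergent and $g$ is proper, $y_0y_1=0$. If $y_1>0$, then $h_1(f_\nu)\to\infty$ and (M5) applies. We may therefore normalize $y$ so that
\[
0=y_1=\dots=y_k<y_{k+1}\leq\dots\leq y_n=1,\qquad1\leq k\leq n-1.
\]
At least two of $y_0,y_{k+1},\dots,y_n$ are positive. Choose lifts $f_\nu\in X$ with $\mu^\times(f_\nu)\to y$ and with $g_1$ largest. If $k=1$, choose them so that, in addition, $\pi^\times(f_\nu)$ converges to some $\xi\in\mathcal E_D$. For the rest of the proof, constants may depend on $y$.

Fix a small $\delta>0$ with $\delta\notin D^\Z$. Put $T:=1/\delta$, $z_0:=1/(y_0+\delta)$, and $z_j:=1/y_j\geq1$ for $j>k$. Let
\[
U:=\{u:u_j>T\text{ for }j\leq k,\ u_j=z_j\text{ for }j>k\},
\]
and let
\[
U':=
\begin{cases}
\{u\in\R^n_{>0}:u_j<\delta z_ju_1\text{ for }j\geq2\},&k=1,\\
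\R_{>0}^n,&k\geq2.
\end{cases}
\]
Theorem \ref{thm:connected} applies to this pair. For $k\geq2$, this is its second assertion. For $k=1$, the set $U$ is $1$-invariant, so only the walls $u_1=D^bu_j$ with $b\in\Z$ need to be checked. If such a wall meets $U'$, then $D^bz_j>T$, so it meets $U$.

For large $\nu$, all $f_\nu$ lie in one component $W$ of $g^{-1}(U')$. This is clear if $k\geq2$. If $k=1$, then after stretching they lie in $P_\delta(\xi)\cap X$, which is a connected subset of $g^{-1}(U')$ by Lemma \ref{lem:pieces}. Since $U'$ is a cone, $W$ is invariant under stretching.

Apply Lemma \ref{lem:lift} to the straight segment, in the chart $y_n=1$, from $\mu^\times(f_\nu)$ to
\[
(y_0+\delta,\ \delta/2,\dots,\delta/2,\ y_{k+1},\dots,y_n).
\]
The conditions defining $U'$ are linear in this chart, so the heights stay in $U'$. For large $\nu$ we get $f'_\nu\in W$ over the endpoint, with $\rho_D(f_\nu,f_\nu')\leq C\delta$ by Corollary \ref{cor:moves}(3).

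By Theorem \ref{thm:connected}, $W\cap g^{-1}(U)$ is connected. Stretch each of its points until $h_0/h_n=z_0/z_n$. This gives a connected subset of $\mathcal A(z,T)$ containing all the $f'_\nu$. As $z_{(2)}$ stays bounded when $\delta\to0$, Proposition \ref{prop:slice} yields
\[
\limsup_{\nu,\nu'\to\infty}\rho_D(f_\nu,f_{\nu'})\leq C\delta+Ce^{-c/\delta}.
\]
Let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof-main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (M1), a Cauchy sequence either converges in $\SD$ or is divergent. Proposition \ref{prop:cauchy} thus shows that $\iota$ takes Cauchy sequences to convergent sequences. So $\iota$ extends continuously to $\hat{\mathcal S}_D$, and $\mu$ extends with values in $\Delta\setminus\{\omega_\pm\}$. If two boundary points have the same image under $\iota$, then interlacing their representing sequences gives a Cauchy sequence, again by Proposition \ref{prop:cauchy}. Hence $\iota$ is injective on $\partial\SD$.

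The proof of that proposition shows that $\iota(\partial\SD)\subset\mathcal Z_D$. For the reverse inclusion, it suffices to obtain each $(y,\xi)\in\mathcal Z_D$ as a limit of points $\iota(f_\nu)$. If $y\in\Sigma$, use the density of $\mu(\SD)$ in $\Delta$. If $y_1>0$, stretch a polynomial in $\xi$ to infinity. If $y_1=0<y_2$, Lemma \ref{lem:pieces} and path lifting give a polynomial in $P_\eps(\xi)$ with heights $(1,t/y_2,\dots,t/y_n)$, for any small $t>0$. Stretch it so that $\mu^\times=[y_0+t:t:y_2:\dots:y_n]$, and let $\eps$ and $t$ tend to zero.

Next, $\mu\colon\hat{\mathcal S}_D\to\Delta\setminus\{\omega_\pm\}$ is proper. Indeed, let $\mu(f_\nu)$ stay in a compact set; by density we may assume $f_\nu\in\SD$. Some subsequence either converges in $\SD$, or is divergent with $\iota(f_\nu)$ convergent. In both cases it is Cauchy. Since $\SD$ is locally compact, $\partial\SD$ is closed in $\hat{\mathcal S}_D$. It follows that $\iota\colon\partial\SD\to\mathcal Z_D$ is a proper continuous bijection of metrizable spaces, and therefore a homeomorphism.

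By (M2) and Lemma \ref{lem:lower}, $R$ is bounded on bounded sets. The sets $\{R\leq R_0\}\subset\Delta$ are compact and avoid $\omega_\pm$, so $\hat{\mathcal S}_D$ is proper. Being a length space, it is geodesic. The description of the three strata is read off from the definition of $\mathcal Z_D$, and $\mathcal E_D$ is a Cantor set by Proposition \ref{prop:cantor}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:topology}]
The closure of the first stratum lies over $\{y_0=0\}$, whereas the second stratum has points with $y_0>0$.

If $D=3$, then $\Sigma=\{\omega_-\}$, and the third stratum is empty. The other two lie over the edges $\{y_0=0\}$ and $\{y_1=0\}$, which meet only at $\omega_+$. Here $\sigma$ is an open interval on which $\Gamma_1$ acts trivially. The space $\mathcal E_3/\Gamma_1$ is a Cantor set, being the quotient of one by a finite group.

If $D\geq4$, then $\Sigma\setminus\{\omega_\pm\}$ is non-empty and convex. Each connected set $\sigma\times\{\xi\}$ accumulates on it, so the union of the last two strata is connected. The first stratum is a continuous image of $\SD$, so it is connected. By properness of $\mu$, it accumulates over $[0:0:1:\dots:1]\neq\omega_+$, that is, on the second stratum.
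\end{proof}

\section{Large-scale geometry}
\label{sec:coarse}

We construct a tree in Section \ref{sec:tree} and compare it with $\SD$ in Section \ref{sec:proof-coarse}.

\subsection{A tree of components}
\label{sec:tree}

For $j\in\Z$, put $R_j:=e^{j^2/4}$. Define
\[
V_j:=\{f\in\SD:h_{n-1}/h_n>R_j\}\quad(j\geq1),\qquad V_j:=\SD\quad(j\leq0).
\]
Then $\beta(f)>j$ implies $f\in V_j$. Let $\mathfrak T_D$ be the tree whose vertices of level $j$ are the components of $V_j$. Each is joined by an edge of length one to the component of $V_{j-1}$ containing it. By path lifting, each component of $V_j$ realizes every height vector occurring in $V_j$. In particular, Lemma \ref{lem:count} shows that each level is finite.

\begin{lemma}
\label{lem:vertex}
For each vertex $P$ of level $j$ there is a set $Z_P\subset\SD$ of diameter at most $C$ such that every $f\in P$ with $\beta(f)>j$ lies within $\beta(f)-j+C$ of $Z_P$.
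\end{lemma}

\begin{proof}
We describe paths in the coordinates $x=[h_0:\dots:h_n]$, lift them by Lemma \ref{lem:lift}, and estimate them by Corollary \ref{cor:moves}(1) and (2). Let $j_*$ be the least positive integer with $R_{j_*}\geq K_0$.

Suppose $j\geq j_*$, and put $Z_P:=P\cap\{h_0/h_n=R_j/K_0\}$. Stretching retracts $P$ onto $Z_P$, so $Z_P$ is connected. It lies in $\mathcal A(z,R_j)$ with $k=n-1$ and $z=(R_j/K_0,1)$. Proposition \ref{prop:slice} bounds its diameter.

Starting from $f$, first decrease $x_0$ to $x_{n-1}$ if it is larger. Now $x_0/x_n=R(f)$. Next multiply $x_1,\dots,x_{n-1}$ by a common factor increasing from $1$ to $2K_0$. These two steps have bounded length. Finally, increase $x_n$ until $x_0/x_n=R_j/K_0$. This has length at most
\[
\beta(f)-2\sqrt{\log(R_j/K_0)}+C\leq\beta(f)-j+C.
\]
Throughout we have $x_{n-1}/x_n>R_j$, so the endpoint lies in $Z_P$.

Suppose $j<j_*$. Put $r:=R_{\min\{j,0\}}$, and let $Z_P$ be the set where all critical heights equal $1/r$. It is connected \cite[Lemma 3.3]{DP1}, and on it $R=H=r$. Each of its points lies within distance one of a fixed nearby generic fiber. By Lemma \ref{lem:count} and Corollary \ref{cor:moves}(4), that fiber has at most $C$ components, each of diameter at most $C(1+\log r)^{1/2}/r\leq C$. The chain argument of Proposition \ref{prop:slice} bounds the diameter of $Z_P$.

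If $\beta(f)>0$, decrease $x_0$ to $x_{n-1}$ if it is larger, and then increase $x_n$ to $x_0$. In all cases we now have $1\leq x_n/x_0\leq r$. Decrease $x_0$ to $x_n/r$, and then decrease $x_1,\dots,x_{n-1}$ linearly to $x_n$. The total length is at most $\beta(f)-\min\{j,0\}+C\leq\beta(f)-j+j_*+C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coarse}}
\label{sec:proof-coarse}

\begin{proof}
By (M2) and Lemma \ref{lem:lower},
\begin{equation}
\label{eq:beta}
\rho_D(f,f')\geq|\beta(f)-\beta(f')|-C.
\end{equation}
When the signs differ, we use here that any path from $f$ to $f'$ meets $\{\beta=0\}$.

Let $j(f)$ be the integer with $j(f)<\beta(f)\leq j(f)+1$, and let $\Xi(f)$ be the vertex of level $j(f)$ containing $f$. Every vertex arises in this way, since each component of $V_j$ contains points with $\beta=j+1$.

Given $f,f'$, put $j:=j(f)$ and $j':=j(f')$. Let $j_0\leq\min\{j,j'\}$ be the largest level at which $f$ and $f'$ lie in a common vertex $P$. The distance from $\Xi(f)$ to $\Xi(f')$ is $j+j'-2j_0$. Lemma \ref{lem:vertex}, applied to $P$, gives
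\[
\rho_D(f,f')\leq j+j'-2j_0+C.
\]
If $j_0=\min\{j,j'\}$, then \eqref{eq:beta} gives the reverse inequality up to a constant. Otherwise every path from $f$ to $f'$ leaves $V_{j_0+1}$, and so contains a point with $\beta\leq j_0+1$. Applying \eqref{eq:beta} to the two subpaths, we again get $\rho_D(f,f')\geq j+j'-2j_0-C$.

Thus $\Xi$ preserves distances up to an additive constant. Moving $\Xi(f)$ a distance $j(f)+1-\beta(f)$ along its descending edge gives a surjection onto $\mathfrak T_D$ with the same property. Taking $\beta(f')=0$, we obtain $\rho_D(f',f)=|\beta(f)|+O(1)$, which is the first assertion of the theorem.

If $D\geq4$, every $V_j$ is connected by Theorem \ref{thm:connected}. Then $\mathfrak T_D$ is a line, and (1) follows. If $D=3$, the tree has one isolated end as $j\to-\infty$. Its other ends form the space $\varprojlim\pi_0(V_j)$. By Lemma \ref{lem:pieces}, this is $\mathcal E_3/\Gamma_1$, which is a Cantor set by Proposition \ref{prop:cantor}. This proves (2).
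\end{proof}

\begin{thebibliography}{99}

\bibitem{ACR}
T.~Aougab, M.~Clay, and Y.~Rieck, \emph{Thermodynamic metrics on outer space}, Ergodic Theory Dynam. Systems 43 (2023), 729--793.

\bibitem{AK}
M.~Arfeux and J.~Kiwi, \emph{Irreducibility of the set of cubic polynomials with one periodic critical point}, arXiv:1611.09281.

\bibitem{BDK}
P.~Blanchard, R.~L. Devaney, and L.~Keen, \emph{The dynamics of complex polynomials and automorphisms of the shift}, Invent. Math. 104 (1991), 545--580.

\bibitem{BF}
B.~Branner and N.~Fagella, \emph{Quasiconformal Surgery in Holomorphic Dynamics}, Cambridge University Press, 2014.

\bibitem{BH1}
B.~Branner and J.~H. Hubbard, \emph{The iteration of cubic polynomials. I. The global topology of parameter space}, Acta Math. 160 (1988), 143--206.

\bibitem{BH2}
B.~Branner and J.~H. Hubbard, \emph{The iteration of cubic polynomials. II. Patterns and parapatterns}, Acta Math. 169 (1992), 229--325.

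\bibitem{Cal}
D.~Calegari, \emph{Sausages and butcher paper}, arXiv:2105.11265.

\bibitem{DM}
L.~DeMarco and C.~T. McMullen, \emph{Trees and the dynamics of polynomials}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 41 (2008), 337--383.

\bibitem{DP1}
L.~DeMarco and K.~Pilgrim, \emph{Critical heights on the moduli space of polynomials}, Adv. Math. 226 (2011), 350--372.

\bibitem{DP2}
L.~DeMarco and K.~Pilgrim, \emph{Polynomial basins of infinity}, Geom. Funct. Anal. 21 (2011), 920--950.

\bibitem{DS}
L.~DeMarco and A.~Schiff, \emph{Enumerating the basins of infinity of cubic polynomials}, J. Difference Equ. Appl. 16 (2010), 451--461.

\bibitem{DF}
R.~Dujardin and C.~Favre, \emph{Distribution of rational maps with a preperiodic critical point}, Amer. J. Math. 130 (2008), 979--1032.

\bibitem{HN}
Y.~M. He and H.~Nie, \emph{On a metric view of the polynomial shift locus}, arXiv:2311.11399. Definitions and numbering refer to the version that uses the split entropy norm.

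\bibitem{Kiwi}
J.~Kiwi, \emph{Combinatorial continuity in complex polynomial dynamics}, Proc. London Math. Soc. (3) 91 (2005), 215--248.

\bibitem{Kl}
M.~Klimek, \emph{Pluripotential Theory}, Oxford University Press, 1991.

\end{thebibliography}

\end{document}
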